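\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathfrak a}}\newcommand{\B}{{\mathfrak b}}
\newcommand{\G}{{\mathfrak g}}\newcommand{\HH}{{\mathfrak h}}
\newcommand{\N}{{\mathfrak n}}\newcommand{\TT}{{\mathfrak t}}
\newcommand{\LL}{{\mathfrak l}}\newcommand{\CC}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\pa}{\partial}\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

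\begin{document}

\title[Quasi-Hopf algebras and complex curves]{A short construction of the quasi-Hopf algebras associated with complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enriquez's theorem, which quantizes the Manin pair of a semisimple Lie algebra, a complex curve and a rational differential by a pair of quasi-Hopf algebras of currents. The twists are obtained from Whitehead's lemma for the constant currents, and no Hopf pairing is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

In this paper, we give a new proof of the main theorem of B.~Enriquez's article \cite{E}. A semisimple Lie algebra $\A$ and a curve $C$, with a rational differential and a finite set $S$ of marked points, determine a Manin pair $(\G,\G^{out})$. Here $\G$ extends the $\A$-valued Laurent series at $S$, and $\G^{out}$ extends the $\A$-valued functions on $C-S$. Drinfeld asked for a quantization of such pairs (\cite{DrQH}).

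The answer was given in \cite{ER} for $\mathfrak{sl}_2$ and in \cite{E} in general. One defines an algebra $U=U_\hbar\G$ of quantum currents, with a coproduct $\Delta$ and a subalgebra $U^{out}$. The inclusion $U^{out}\subset U$ is a flat deformation of $U\G^{out}\subset U\G$. A suitable twist $F_1$ of $\Delta$ makes $U$ a quasitriangular quasi-Hopf algebra, of which $U^{out}$ is a sub-quasi-Hopf algebra, and whose $R$-matrix has its first leg in $U^{out}$. These statements are Theorems \ref{thm:PBW} and \ref{thm:final} below.

The hardest part of \cite{E} is the construction of $F_1$. It requires a nondegenerate Hopf pairing, the computation of annihilators by means of quantized formal series Hopf algebras, a construction of the canonical element as a product of three factors, and an estimate of its $\hbar$-adic valuation. We replace all of this by one observation. The constant functions give a copy of $\A$ in $\G^{out}$, and the Weyl group shows that an $\A$-invariant tensor cannot have only positive weights in its first leg. Together with Whitehead's lemma, this produces the twists order by order. It also shows that the associator lies in $(U^{out})^{\otimes3}$.

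The other steps become shorter as well. The Serre relations are obtained for all Cartan matrices at once, by localization from the Yangian case; in \cite{E}, explicit functional equations are solved for $a_{ij}=-1$. The Poincar\'e--Birkhoff--Witt (PBW) theorem is deduced from the Harish-Chandra projection, without shuffle algebras or Lie bialgebra duality. The hexagon identities hold because $\G^{out}$ has trivial center.

Section \ref{sect:manin} fixes the notation and the completions. Sections \ref{sect:serre}--\ref{sect:PBW} construct $U$ and prove the PBW theorem. Section \ref{sect:cop} treats the two coproducts of $U$, Section \ref{sect:F} the twists, and Section \ref{sect:QH} the quasi-Hopf structures. No result of \cite{E} or \cite{ER} is assumed.

Let us indicate what we owe to earlier work. The algebra, its two coproducts, the Cartan $R$-matrix, and the idea of intersecting two one-sided completions are due to \cite{ER,E}. Characterizing a triangular tensor by an intertwining equation goes back to Lusztig's quasi-$R$-matrix (\cite{L}). For Yangians, such a tensor is constructed in \cite{GTW} by a recursion using Cartan loop generators; for quantum affine algebras, see \cite{EKP}. The use of Whitehead's lemma in deformation arguments is Drinfeld's (see also \cite{GWX}), as is the automatic existence of antipodes (\cite{DrQH}). Our PBW argument adapts the contragredient construction of \cite{K}, and our language for infinite sums is that of \cite{Fr}. Arbitrary quasi-Lie bialgebras were quantized in \cite{EH,SS}. Those general results do not give a presentation by currents, and we do not use them.

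\subsection{}

The relations of $U$ contain infinite sums, so the tensor products of \cite{E} have to be completed. We use the completed tensor algebra of \cite{ER}. The coproduct needs the same completion, since the cobracket of $a\otimes\phi$ already involves the divided difference of $\phi$. We also correct a few misprints of \cite{E}: the shifts in the vertex relations are read off from the kernels, $\bar\Delta$ is the opposite of the coproduct printed there, and the first factor of $\cR_{out}$ is $F_1^{(21)}$ rather than its inverse. Our $F_2$ plays the role of $\wt F_2$ in \cite{E}. We never form the product $F_2F_1$, and we do not identify it with a canonical element.

\section{The Manin pair and its completions}\label{sect:manin}

\subsection{Lie algebras}

Let $C$ be a smooth connected projective complex curve, $\omega\ne0$ a rational differential, and $S$ a nonempty finite set containing its zeroes and poles. Let $R$ be the ring of regular functions on $C-S$, and $\cK$ the sum of the local fields at $S$. Set $\langle\phi,\psi\rangle=\sum_{s\in S}\res_s(\phi\psi\omega)$ and $\pa\phi=d\phi/\omega$. Then $R$ is Lagrangian in $\cK$. Fix a Lagrangian complement $\La$, commensurable with the ring of integers, and dual bases $(r^\al)$, $(\la_\al)$ of $R$, $\La$ with $\la_\al\to0$. The projection on $R$ is written $\phi\mapsto\phi_R$.

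Let $\A=\N_+\oplus\HH\oplus\N_-$ be semisimple, with a nondegenerate invariant form and Cartan matrix $(a_{ij})$. Choose generators with $\langle e_i,f_i\rangle=1$, and set $h_i=[e_i,f_i]$ and $b_{ij}=\langle h_i,h_j\rangle=a_{ij}b_{ii}/2$. In $\G=(\A\otimes\cK)\oplus\CC D\oplus\CC K$, the element $K$ is central, $D$ acts by $\pa$, and
$$[a\otimes\phi,b\otimes\psi]=[a,b]\otimes\phi\psi+\langle a,b\rangle\langle\pa\phi,\psi\rangle K .$$
The product form extends to an invariant form on $\G$ with $\langle D,K\rangle=1$. The subalgebra $\G^{out}=(\A\otimes R)\oplus\CC D$ and the subspace $(\A\otimes\La)\oplus\CC K$ are complementary Lagrangians; let $r_{out,\La}$ be the canonical element of their pairing. We set $L\N_\pm=\N_\pm\otimes\cK$ and $\TT=(\HH\otimes\cK)\oplus\CC D\oplus\CC K$, and identify $\A$ with $\A\otimes1$.

\subsection{Completed tensor products}

By a \emph{space} we mean the vector space of all formal sums $\sum_{j\in J}c_jv_j$ whose support lies in a given class of \emph{bounded} subsets of $J$. This class contains the finite sets and is stable under subsets and finite unions. A family of vectors is \emph{summable} if each $v_j$ occurs in finitely many of them and the union of their supports is bounded. A linear map is \emph{regular} if it preserves summable families and their sums. Products and morphisms of algebras will be regular, and subalgebras and ideals will be closed under sums.

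In $\cK$ we use the basis $(r^\al,\la_\al)$, a set being bounded if it contains finitely many $r^\al$. The product, $\pa$ and the residue are regular.

For spaces $V,W$, we define three spaces with basis $(v_j\otimes w_k)$. In $V\otimes W$, a set is bounded if both of its projections are. In $V\otimes_<W$, it is bounded if its first projection and the fibers of this projection are. Thus $V\otimes_<W$ consists of the sums $\sum x_n\otimes y_n$ with $(x_n)$ summable and $y_n$ arbitrary. The space $V\otimes_>W$ is defined symmetrically. If $S$ is one point, then $\cK\otimes\cK=\CC[[z,w]][z^{-1},w^{-1}]$ and $\cK\otimes_<\cK=\CC((w))((z))$. Each of the three operations is associative and functorial, and takes algebras to algebras. By definition,
\begin{equation}\label{inter}
(V\otimes_<W)\cap(V\otimes_>W)=V\otimes W .
\end{equation}
Tensor and symmetric algebras are formed with $\otimes$. For modules $V[[\hbar]]$, these definitions are applied to each coefficient of $\hbar$. The \emph{leading coefficient} of a nonzero series in $\hbar$ is its first nonzero coefficient. We set $q=e^\hbar$.

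\subsection{Blocks and heights}

We identify $U\G$ with $\Sym(\G)$ by symmetrization, and denote its coproduct by $\Delta_0$. The monomials with given powers of $D$ and $K$ and a given list of basis vectors of $\cK$ span a finite-dimensional $\A$-submodule, which we call a \emph{block}. The blocks of a tensor power are the tensor products of blocks. Each completed tensor power of $U\G$ is cut out of the product of all blocks by a condition on the set of blocks that occur. The subalgebra $U\G^{out}$ is a sum of blocks, and $UL\N_\pm$ meets each block in a $\B_\pm$-submodule, where $\B_\pm=\HH\oplus\N_\pm$.

The height of a weight $\sum n_i\al_i$ is $\sum n_i$. For a tensor $X$, we write $X>0$ (resp., $X\ge0$) if all weights occurring in its \emph{first} leg have positive (resp., nonnegative) height. Two facts hold in any product of finite-dimensional modules.
\begin{enumerate}
\item[(H1)] A nonzero weight vector killed by all $e_i$ has height $\ge0$, and one killed by all $f_i$ has height $\le0$.
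\item[(H2)] A lift $w_0$ of the longest Weyl group element reverses heights. So if $X>0$ and $w_0X>0$, then $X=0$. In particular, an $\A$-invariant tensor $X>0$ is zero.
\end{enumerate}

\section{Kernels and Serre relations}\label{sect:serre}

\subsection{Kernels}

Fix $t\in R$ with a pole at each point of $S$. Then $t(z)-t(w)$ is invertible in $\cK\otimes_<R$ and in $R\otimes_>\cK$. So a function on $(C-S)^2$, regular off the diagonal, has two expansions, said to be for $z$ near $S$ and for $w$ near $S$. Set
$$G=\sum_\al\la_\al(z)r^\al(w),\qquad T_{ij}=\frac{q^{b_{ij}\pa/2}-q^{-b_{ij}\pa/2}}{\hbar\pa}.$$
Since $T_{ij}$ is self-adjoint and congruent to $b_{ij}$ modulo $\hbar^2$, we may choose $\tau_{ij}=\tau_{ji}\in\hbar^2(R\otimes R)[[\hbar]]$ such that
$\tau_{ij}+\tau_{ij}^{(21)}+\hbar\sum_\al r^\al\otimes(T_{ij}\la_\al)_R=0$. Set
$$q_{ij}(z,w)=\exp\big(\hbar(T_{ij}\otimes\id)G+\tau_{ij}\big).$$

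\begin{lemma}\label{lem:kernel}
1) The coefficients of $q_{ij}$ are the expansions, for $z$ near $S$, of functions regular off the diagonal. Near the diagonal, if $x,y$ are the values at $z,w$ of a local primitive of $\omega$, then
$$q_{ij}=v\cdot\frac{x-y-b_{ij}\hbar/2}{x-y+b_{ij}\hbar/2},$$
where $v\equiv1$ modulo $\hbar$ and $v$ has no poles.

2) As functions, $q_{ij}(z,w)q_{ij}(w,z)=1$. The series $\mu_{ij}=(\pa_z+\pa_w)\ln q_{ij}$ is an antisymmetric element of $\hbar(R\otimes R)[[\hbar]]$.

3) For $r\in R$, set $\theta_r=r(z)-r(q^{-b_{ij}\pa/2}w)$. Then $\theta_rq_{ij}\in(R\otimes R)[[\hbar]]$.
\end{lemma}

\begin{proof}
For $r\in R$, the series $(r(z)-r(w))G$ is the kernel of the operator $\phi\mapsto(r\phi)_R-r\phi_R$. This operator has values in $R$, and kills $R$ and an open subspace of $\La$, so its kernel lies in $R\otimes R$. Hence $G$ is the expansion of a function with at most a simple pole on the diagonal. As $\langle G(\cdot,w),1\rangle=1$, the residue theorem shows that $G+1/(x-y)$ has no pole. Applying $\hbar T_{ij}$ in the variable $x$ gives 1). It follows that $\mu_{ij}$ and $\theta_rq_{ij}$ have no poles.

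Let $\delta(z,w)$ be the kernel of the identity. The condition on $\tau_{ij}$ says that the expansions of $\ln q_{ij}(z,w)$ and $\ln q_{ij}(w,z)$ add up to $\hbar(T_{ij}\otimes\id)\delta$. Each coefficient of this series is killed by a power of $t(z)-t(w)$, so the two functions are opposite.
\end{proof}

\subsection{Balanced families}

Fix indices $i_1,\dots,i_N$, and set $\cO=R^{\otimes N}[[\hbar]]$ and $q_{ab}=q_{i_ai_b}(z_a,z_b)$. For an ordering $\pi$ of $\{1,\dots,N\}$, let $q_\pi$ be the product of the $q_{ab}$ over the pairs $a>b$ such that $a$ precedes $b$ in $\pi$. A family $(c_\pi)$ in $\cO$ is \emph{balanced} if $\sum_\pi c_\pi q_\pi=0$, as functions. For example, the \emph{vertex family} $(c_{12},c_{21})=(\theta_r,-\theta_rq_{ij})$ is balanced.

\begin{prop}\label{prop:serre}
Let $i\ne j$, $m=-a_{ij}$, $N=m+2$, and $(i_1,\dots,i_N)=(i,\dots,i,j)$. Set $c^0_\pi=(-1)^l\binom{m+1}{l}$, where $l$ is the number of letters preceding $N$ in $\pi$. There is a balanced family congruent to $(c^0_\pi)$ modulo $\hbar$.
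\end{prop}

We fix one such \emph{Serre family} for each pair $i\ne j$.

\begin{proof}
We first check the identity underlying the Serre relations of the Yangian (\cite{DrNR}). Set $g_{ab}=1-b_{i_ai_b}\hbar/(2(x_a-x_b))$, and define $q^0_\pi$ by means of $q^0_{ab}=g_{ab}/g_{ba}$. We claim that
\begin{equation}\label{yang}
\sum_\pi c^0_\pi q^0_\pi=0 .
\end{equation}
Up to a factor independent of $\pi$, $q^0_\pi$ is the product $g_\pi$ of the $g_{ab}$ over all pairs with $a$ preceding $b$. Put $x_N=0$ and $\eta=b_{ii}\hbar/2$. Let $P_n=x_1\cdots x_n\sum_\pi(-1)^l\binom nl g_\pi$, where $\pi$ runs over the orderings of $\{1,\dots,n,N\}$. Removing the first or the last letter, and using Pascal's rule, we get
$$P_n=\sum_{a=1}^nP_{n-1}(x_1,\dots,\widehat x_a,\dots,x_n)\,\big(s_a(-\eta)-s_a(\eta)\big),$$
where $s_a(\eta)=(x_a+\frac{m\eta}2)\prod_{b\ne a}(1-\frac{\eta}{x_a-x_b})$. Summing the residues of $(x+\frac{m\eta}2)\prod_b(1-\frac\eta{x-x_b})$ gives $\sum_as_a(\eta)=\sum_ax_a+n\eta(m+1-n)/2$. By induction, $P_n$ is constant and equal to $n\eta(n-1-m)P_{n-1}$. So $P_{m+1}=0$, which is (\ref{yang}).

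We have to prove that $\sum c^0_\pi q_\pi\in\hbar\sum\cO q_\pi$. After clearing denominators by Lemma \ref{lem:kernel}, 3), this says that an element of the Noetherian ring $\cO$ lies in a given ideal. It may therefore be checked in the completion $\widehat\cO$ at each point $(p_1,\dots,p_N)$. Choose formal primitives $x_a$ of $\omega$ at $p_a$, the same at equal points and with distinct values at distinct points. By Lemma \ref{lem:kernel}, $q^0_\pi=v_\pi q_\pi$ with $v_\pi\in1+\hbar\widehat\cO$. Then (\ref{yang}) gives $\sum c^0_\pi q_\pi=\sum c^0_\pi(1-v_\pi)q_\pi$, as required.
\end{proof}

\section{The algebra $U$}\label{sect:U}

\subsection{Generators and relations}

We start from the $\hbar$-adically completed tensor algebra on $D$, $K$ and generators $e_i[\phi],f_i[\phi],h_i[\phi]$, linear in $\phi\in\cK$. An identity between currents stands for its pairings with all test functions; the pairing of $e_i(z)$ with $\phi(z)$ is $e_i[\phi]$. Set $\gamma=q^{-K\pa}$, and write $\phi(\gamma z)$ for $(\gamma\phi)(z)$. The matrix $(T_{ij})$ is invertible, so we may define $k_j[r]$, for $r\in R$, by $h_i[r]=\sum_jk_j[T_{ij}r]$. Set
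\begin{gather*}
\psi^+_i(z)=\exp\sum_jk_j[\ln q_{ij}(z,\cdot)],\qquad H_i(z)=\tfrac12\sum_jk_j[\mu_{ij}(z,\cdot)],\\
y_i(z)=-\hbar\sum_\al h_i[\la_\al]r^\al(z),\qquad\psi^-_i(z)=\exp y_i(z).
\end{gather*}
The currents $\psi_i^+$ and $\psi_i^-$ are the $K_i^+$ and $(K_i^-)^{-1}$ of \cite{E}. They have the forms $\sum\phi_n(z)u_n$ with $(\phi_n)$ summable, and $\sum u_nr_n(z)$ with $(u_n)$ summable and $r_n\in R$. So both pair regularly with test functions.

Let $\wt U$ be defined by the centrality of $K$ and the following relations, in which $e_i^+=e_i$ and $e_i^-=f_i$:
\begin{gather}
\begin{gathered}
{}[k_i[r],k_j[r']]=0,\qquad[k_i[r],e^\pm_j(w)]=\pm\delta_{ij}r(w)e^\pm_j(w),\\
[k_i[r],y_j(w)]=\delta_{ij}\big(r(\gamma w)-r(w)\big),
\end{gathered}\label{R1}\\[4pt]
\begin{gathered}
{}[y_i(z),e_j(w)]=\ln q_{ij}(\gamma z,w)\,e_j(w),\quad[y_i(z),f_j(w)]=-\ln q_{ij}(z,w)\,f_j(w),\\
[y_i(z),y_j(w)]=\ln q_{ij}(\gamma z,\gamma w)-\ln q_{ij}(z,w),
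\end{gathered}\label{R2}\\[4pt]
[e_i(z),f_j(w)]=\frac{\delta_{ij}}\hbar\big(\delta(z,w)\psi_i^+(w)-\delta(z,\gamma w)\psi_i^-(w)\big),\label{R3}\\[4pt]
\begin{gathered}
{}[D,k_i[r]]=k_i[\pa r],\qquad[D,e_i^\pm(z)]=(-\pa+H_i(z))e_i^\pm(z),\\
[D,y_i(z)]=-\pa y_i(z)+H_i(z)+H_i(\gamma z).
\end{gathered}\label{R4}
\end{gather}
In (\ref{R2}), the kernels are expanded for $w$ near $S$. Each relation is divided by one factor $\hbar$ for each $y$ on its left side. Modulo $\hbar^2$ we have $\ln q_{ij}\equiv\hbar b_{ij}G$ and $\gamma\equiv1-\hbar K\pa$, so the relations reduce modulo $\hbar$ to the corresponding brackets of $\G$.

Let $e_\pi$ be the product of the $e_{i_a}(z_a)$ in the order $\pi$, and $f_\pi$ the product of the $f_{i_a}(z_a)$ in the reverse order. For a balanced family $(c_\pi)$, the pairings of $\sum c_\pi e_\pi$ and $\sum c_\pi f_\pi$ with test functions in $\cK^{\otimes N}[[\hbar]]$ are called \emph{balanced elements} of length $N$. Let $\cJ\subset\wt U$ be the ideal generated by those coming from the vertex and Serre families, and set
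$$U=\wt U/\cJ .$$
Let $A$, $B$ be the subalgebras of $U$ generated by the $e_i[\phi]$ and by the $f_i[\phi]$. Define $A^{out}$, $B^{out}$ in the same way, with $\phi\in R$. Let $U^{out}$ be generated by $A^{out}$, $B^{out}$, $D$ and the $h_i[r]$, $r\in R$.

\subsection{A uniform form of the relations}

Attach to each current $a$ a pair of \emph{positions} $(a^+,a^-)$:
$$e_i(z):(z,\emptyset),\quad f_i(z):(\emptyset,z),\quad\psi_i^+(z):(z,z),\quad\psi_i^-(z):(\gamma z,z).$$
Positions carry the index $i$, which we omit from $q,\mu,H$. A term $\ln q$, $\mu$, $H$ or $r$ with an argument $\emptyset$ is zero. Write $\{u,v\}=uv+vu$. Then (\ref{R1}), (\ref{R2}) and (\ref{R4}) give, for $a$ of index $i$,
\begin{equation}\label{pos}
\begin{gathered}
{}[k_j[r],a]=\delta_{ij}\big(r(a^+)-r(a^-)\big)a,\qquad
[D,a]=-\pa a+\tfrac12\{H(a^+)+H(a^-),a\},\\
ab=\frac{q(a^+,b^+)}{q(a^-,b^-)}\,ba\quad\text{if }a=\psi^\pm .
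\end{gathered}
\end{equation}
In the last formula, the variable near $S$ is that of $a$ if $a=\psi^+$, and that of $b$ if $a=\psi^-$. Conversely, in an algebra without $\hbar$-torsion, the relations involving $y$ follow from (\ref{pos}) by taking logarithms.

\begin{lemma}\label{lem:tri}
Multiplication gives $\wt U=\wt A\otimes U^0\otimes\wt B$. Here $\wt A$, $\wt B$ are the tensor algebras on the $e_i[\phi]$ and on the $f_i[\phi]$. The subalgebra $U^0$ is generated by $D$, $K$ and the $h_i[\phi]$, and symmetrized products identify it with $U\TT[[\hbar]]$.
\end{lemma}

\begin{proof}
First omit $D$. By (\ref{R1}) and (\ref{R2}), the $h_i[\phi]$ generate a Heisenberg algebra over $\CC[K][[\hbar]]$, which acts on the $e$'s and $f$'s by commuting multiplication operators. Both sides of (\ref{R3}) have the same commutators with this algebra, because on the support of each delta function the positions of $\psi^\pm(w)$ are $(z,w)$. These are all the overlap conditions for the rules which move the $e$'s to the left and the $f$'s to the right. So the diamond lemma (\cite{Be}) gives the decomposition. Its proof applies unchanged, since each rule acts on test functions by a regular map.

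It remains to see that (\ref{R4}) defines a derivation of this algebra; adjoining $D$ then gives the result. Compatibility with (\ref{R1}) is immediate. Let $D^\circ$ be the proposed derivation plus the sum of the $\pa$'s in all variables. We have $[H(p),a]=\frac12(\mu(p,a^+)-\mu(p,a^-))a$, and therefore
\begin{multline*}
D^\circ(ab)=\tfrac12\{H(a^+)+H(a^-)+H(b^+)+H(b^-),ab\}\\
+\tfrac12\big(\mu(a^+,b^+)-\mu(a^-,b^-)\big)ab .
\end{multline*}
The last factor $\mu(a^+,b^+)-\mu(a^-,b^-)$ is antisymmetric in $a,b$, and is the total logarithmic derivative of $q(a^+,b^+)/q(a^-,b^-)$. So the exchange relations (\ref{pos}) are preserved. For $(a,b)=(e(z),f(w))$ this factor vanishes, and $D^\circ$ acts on both sides of (\ref{R3}) by $\frac12\{H(z)+H(w),\cdot\}$.
\end{proof}

\begin{lemma}\label{lem:comm}
If $u\in\wt A$ (resp., $u\in\wt B$) is balanced of length $N$, then $\hbar[u,f_j[\phi]]$ (resp., $\hbar[e_j[\phi],u]$) lies in the ideal generated by the balanced elements of length $N-1$.
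\end{lemma}

Balanced elements of length one are zero, which will start our inductions.

\begin{proof}
We treat $u\in\wt A$, the other case being symmetric. By (\ref{R3}), the commutator replaces one current $e_{i_a}(z_a)$ by $\psi^+$ or $\psi^-$, with upper position $z_a$. Fix $a$ and the sign, and move $\psi^\pm$ to the right. This multiplies $c_\pi$ by the product of the $q_{ab}$ over the letters $b$ following $a$, in an expansion which does not depend on $\pi$. Collect the terms with the same ordering $\pi'$ of the remaining letters, and call the resulting functions $c'_{\pi'}$. Then $\sum c'_{\pi'}q_{\pi'}$ is a multiple of $\sum c_\pi q_\pi$, so it is zero.

Set $\Theta=\prod_{b\ne a}\theta_t(z_a,z_b)$. Then $\Theta c'_{\pi'}\in\cO$. Expanding in a basis of $R$ in the variable $z_a$, we write $(\Theta c'_{\pi'})$ as a sum of balanced families of length $N-1$. Finally, $\Theta$ is invertible in both expansions, and $\Theta^{-1}$ is absorbed in the test function.
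\end{proof}

\section{The PBW theorem}\label{sect:PBW}

We need two facts about the classical algebras.

\begin{lemma}\label{lem:pres}
For a commutative unital algebra $\Gamma$, the Lie algebra $\N_+\otimes\Gamma$ is presented by generators $e_i[\phi]$, linear in $\phi\in\Gamma$, and relations
$$[e_i[\phi],e_j[\psi]]=[e_i[1],e_j[\phi\psi]],\qquad(\ad e_i[1])^{1-a_{ij}}e_j[\phi]=0\quad(i\ne j).$$
\end{lemma}

\begin{proof}
Consider the Lie algebra generated by the $e_i[\phi],h_i[\phi],f_i[\phi]$, subject only to the $h$--$h$, $h$--$e$, $h$--$f$ and $e$--$f$ relations of $\A\otimes\Gamma$. As in Lemma \ref{lem:tri}, it is the sum of $\HH\otimes\Gamma$ and two free Lie algebras. The quadratic relations of the statement are stable under $\HH\otimes\Gamma$ and commute with the $f_l[\chi]$. They imply $[e_i[\phi],e_i[\psi]]=0$. Modulo these relations, with $m=-a_{ij}$, we have
$$[h_l[\chi],(\ad e_i[1])^ne_j[\phi]]=(nb_{li}+b_{lj})(\ad e_i[1])^ne_j[\chi\phi].$$
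Since $\sum_{n=0}^m(nb_{ii}+b_{ij})=0$, the Serre elements then also commute with the $f_l[\chi]$.

So imposing both kinds of relations on the $e$'s and on the $f$'s gives a Lie algebra $\LL=\LL_+\oplus(\HH\otimes\Gamma)\oplus\LL_-$, where $\LL_+$ is the algebra of the statement. The $\ad e_i[1]$ and $\ad f_i[1]$ are locally nilpotent on $\LL$. A nonzero weight vector of least height in the kernel of the surjection $\LL_+\to\N_+\otimes\Gamma$ would commute with all $f_i[1]$. Its weight would be antidominant and of positive height, which is impossible.
\end{proof}

\begin{lemma}\label{lem:HC}
The kernel of the projection $\chi_0:U\G=UL\N_+\otimes U\TT\otimes UL\N_-\to U\TT$ contains no nonzero two-sided ideal.
\end{lemma}

\begin{proof}
View the symbols of the elements of such an ideal as polynomial functions on $\G$, by means of the invariant form. They vanish on $\TT$, and their span is $\ad\G$-stable. Let $h\in\HH$ be regular. Choose a nonzero $P$ in this span with least order of vanishing $m$ at $h$, and let $P_m$ be the lowest component of $P(h+\cdot)$. For $x\in\G$, the component of degree $m-1$ of $(x\cdot P)(h+\cdot)$ is, up to sign, the derivative of $P_m$ along $[x,h]$. It vanishes by minimality. So $P_m$ is invariant under translation by $[\G,h]=L\N_+\oplus L\N_-$, and it vanishes on $\TT$. Hence $P_m=0$, a contradiction.
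\end{proof}

Write each positive root vector as $e_\beta=[e_{i_1},\dots,[e_{i_{n-1}},e_{i_n}]]$, and lift $e_\beta\otimes\phi$ to $[e_{i_1}[1],\dots,[e_{i_{n-1}}[1],e_{i_n}[\phi]]]$. Do the same for the negative roots. Symmetrized products give regular maps $\sigma_+,\sigma_0,\sigma_-$ from $UL\N_+,U\TT,UL\N_-$ to $\wt A,U^0,\wt B$. Let $\sigma:U\G[[\hbar]]\to\wt U$ be their tensor product.

\begin{thm}\label{thm:PBW}
The map $\sigma$ induces a weight-preserving bijection $U\G[[\hbar]]\to U$, under which the product of $U$ is regular and deforms that of $U\G$. The subalgebras $A$, $B$, $A^{out}$, $B^{out}$ and $U^{out}$ correspond to the series with coefficients in the enveloping algebras of $L\N_+$, $L\N_-$, $\N_+\otimes R$, $\N_-\otimes R$ and $\G^{out}$. The algebra $U$ does not depend on the choice of the Serre families.
\end{thm}

\begin{proof}
\emph{Spanning.} Apply Lemma \ref{lem:pres} to $\Gamma=\CC[\phi_1,\dots,\phi_N]$ and take multilinear parts. We get a formula writing $e_{i_1}[\phi_1]\cdots e_{i_N}[\phi_N]$ as an element of the image of $\sigma_+$ plus multiples of the classical relations. It is regular in $\phi_1\otimes\cdots\otimes\phi_N\in\cK^{\otimes N}$.

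The classical relations are reductions of elements of $\cJ$ which depend regularly on the test functions. For the Serre relations, use the test function $1\otimes\cdots\otimes1\otimes\phi$. For the quadratic ones, note that the $r(z)-r(w)$, $r\in R$, define the diagonal. In $\cK\otimes\cK$ they therefore generate the same ideal as the element with components $z_s-w_s$ at $(s,s)$ and $1$ elsewhere, where $z_s$ is a local coordinate. Dividing $\phi(z)\psi(w)-(\phi\psi)(w)$ by this element is a regular operation.

We obtain regular maps $p:\wt A\to UL\N_+[[\hbar]]$ and $j:\wt A\to\wt A\cap\cJ$ with $\sigma_+p+j\equiv\id$ modulo $\hbar$. Then $\sigma'_+=p(\sigma_+p+j)^{-1}$ is regular, and $\sigma_+\sigma'_+\equiv\id$ modulo $\cJ$. Do the same for $\wt B$. By Lemma \ref{lem:tri}, there is a regular map $\sigma':\wt U\to U\G[[\hbar]]$ with $\sigma\sigma'\equiv\id$ modulo $\cJ$.

If the test functions lie in $R$, the same rewriting stays within $R$. Indeed, we may take $r=\phi$ in the vertex relation, and the term $\psi^-$ of (\ref{R3}) drops out because $R$ is isotropic. So each of the five subalgebras is the image under $\sigma$ of the stated subspace.

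\emph{Independence.} Let $\chi:\wt U\to U^0$ be the projection given by Lemma \ref{lem:tri}, and set
$$\cN=\{u\in\wt U:\ \chi(xuy)=0\text{ for all }x,y\in\wt U\}.$$
This is an ideal, and $\hbar u\in\cN$ implies $u\in\cN$. We show by induction on the length that it contains every balanced element $u$. Say $u\in\wt A$. By Lemma \ref{lem:comm}, $u$ commutes with $\wt B$ modulo $\cN$. So for $a\in\wt A$, $c\in U^0$ and $b\in\wt B$, we have $\chi(acb\,u\,y)=\chi(acu\,by)$. This vanishes, because $acu$ is a sum of terms beginning with some $e_i[\phi]$. The case $u\in\wt B$ is symmetric. Thus $\cJ\subset\cN$.

If $v\neq0$ and $\sigma(v)\in\cN$, the leading coefficient of $v$ generates an ideal of $U\G$ killed by $\chi_0$. This contradicts Lemma \ref{lem:HC}. So $\sigma$ induces a bijection, and $\cJ=\cN$ does not depend on any choice. The product is $\sigma'(\sigma(u)\sigma(v))$, which is regular and reduces to that of $U\G$.
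\end{proof}

From now on we identify $U$ with $U\G[[\hbar]]$. The counit $\ve$ of $U$ is the morphism which kills all generators.

\section{The coproducts $\Delta$ and $\bar\Delta$}\label{sect:cop}

Indices $1,2$ will denote tensor factors. Set $\Omega=-\frac12\sum_{i,j}(k_i\otimes k_j)[\mu_{ij}]$, so that $\Omega^{(21)}=-\Omega$.

\begin{prop}\label{prop:Delta}
There is a coassociative morphism $\Delta:U\to U\otimes_<U$ with counit $\ve$, for which $K$ and the $k_i[r]$ are primitive, and
\begin{gather*}
\Delta D=D_1+D_2+\Omega,\qquad\Delta y_i(z)=y_i(z)_1+y_i(\gamma_1z)_2,\\
\Delta e_i(z)=e_i(z)\otimes\psi_i^+(z)+1\otimes e_i(z),\\
\Delta f_i(z)=f_i(z)\otimes1+\psi^-_i(z)\otimes f_i(\gamma_1z).
\end{gather*}
It deforms $\Delta_0$, and maps $A$, $B$ and $U^{out}$ to $A\otimes_<U$, $U\otimes_<B$ and $U\otimes_<U^{out}$.
\end{prop}

\begin{proof}
By the form of $\psi^\pm$, the formulas define regular maps on the generators, with values in the stated subspaces. They are visibly coassociative and counital.

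For each current $a$, $\Delta a$ is a sum of terms $a'\otimes a''$ whose positions satisfy
$$a'^-=a^-,\qquad a'^+=a''^-,\qquad a''^+=a^+ ,$$
where $1$ has positions $(\emptyset,\emptyset)$. So the factors in the first and last relations of (\ref{pos}) telescope, and these relations are preserved. The relation for $D$ is preserved because
$$[\Omega,a'\otimes a'']=\tfrac12\big\{(H(a''^+)-H(a''^-))_1-(H(a'^+)-H(a'^-))_2,\ a'\otimes a''\big\}.$$
As for (\ref{R3}), the terms $e(z)\otimes\psi^+(z)$ and $\psi^-(w)\otimes f(\gamma_1w)$ commute: the two exchange factors are $q(z,\gamma_1w)^{\pm1}$, both expanded for $z$ near $S$. What remains is
$$[e(z),f(w)]\otimes\psi^+(z)+\psi^-(w)\otimes[e(z),f(\gamma_1w)].$$
Here the terms containing $\delta(z,\gamma_1w)$ cancel, leaving $\Delta$ of the right side of (\ref{R3}). So $\Delta$ is defined on $\wt U$.

Let $u\in\wt A$ be balanced. By Lemma \ref{lem:comm} and induction on the length, $\Delta(u)$ commutes with the $\Delta(f_j[1])$. If it were nonzero, its leading coefficient would be a vector of positive height killed by all $f_j$, contradicting (H1). The same argument applies to $\wt B$, so $\Delta(\cJ)=0$.
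\end{proof}

Set
$$\cR_\HH=q^{D\otimes K}\exp Y,\qquad Y=\hbar\sum_{i,\al}k_i[r^\al]\otimes h_i[\la_\al].$$
This is an element of $U^{out}\otimes_>U$. Let $\Delta'$ be the opposite of $\Delta$, and set $\bar\Delta=\cR_\HH^{-1}\Delta'\cR_\HH$. Then $\bar\Delta$ is a morphism $U\to U\otimes_>U$, which maps $U^{out}$ to $U^{out}\otimes_>U$.

\begin{prop}\label{prop:bar}
The morphism $\bar\Delta$ agrees with $\Delta$ on $U^0$, and
\begin{gather*}
\bar\Delta e_i(z)=e_i(\gamma_2^{-1}z)\otimes\psi_i^-(\gamma_2^{-1}z)+1\otimes e_i(z),\\
\bar\Delta f_i(z)=f_i(z)\otimes1+\psi_i^+(z)\otimes f_i(z).
\end{gather*}
\end{prop}

\begin{proof}
Let $\Sigma$ be conjugation by $q^{-D\otimes K}$. We have to show that conjugation by $\exp Y$ takes the stated values to those of $\Sigma\Delta'$. Set
$$M_i(z)=\tfrac12\sum_jk_j[\ln q_{ij}(\gamma_2z,\gamma_2\,\cdot)-\ln q_{ij}(z,\cdot)]_1 .$$
It commutes with $Y$, and by antisymmetry with $e_i^\pm(z)_1$. We now omit the index $i$. Integrating (\ref{R4}) with respect to $\hbar K_2$ gives
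\begin{gather*}
\Sigma k[r]_1=k[\gamma_2r]_1,\qquad\Sigma e^\pm(\gamma_2z)_1=\exp(M(z))\,e^\pm(z)_1,\\
\Sigma y(\gamma_2z)_1=y(z)_1+M(z)+M(\gamma_1z).
\end{gather*}
On the other hand, (\ref{R1}) and (\ref{R2}) give
\begin{align*}
[Y,k[r]_1]&=0,&[Y,k[r]_2]&=k[\gamma_2r-r]_1,\\
[Y,y(z)_1]&=y(z)_2-y(\gamma_1z)_2,&[Y,y(z)_2]&=2M(z),\\
[Y,e(z)_1]&=-e(z)_1y(z)_2,&[Y,e(z)_2]&=\Sigma(\ln\psi^+(z)_1)\,e(z)_2,\\
[Y,f(z)_1]&=f(z)_1y(z)_2,&[Y,f(z)_2]&=-\ln\psi^+(z)_1\,f(z)_2 .
\end{align*}
So conjugation by $\exp Y$ takes $\Delta k[r]$ to $k[\gamma_2r]_1+k[r]_2$, and $\Delta y(z)$ to $y(z)_1+y(z)_2+M(z)+M(\gamma_1z)$. By the Campbell--Hausdorff formula, it acts on the other terms as follows:
\begin{align*}
e(z)_1\psi^-(z)_2&\mapsto\exp(M(z))\,e(z)_1,&e(z)_2&\mapsto\Sigma(\psi^+(z)_1)\,e(z)_2,\\
f(z)_1&\mapsto\exp(M(z))\,f(z)_1\psi^-(z)_2,&\psi^+(z)_1f(z)_2&\mapsto f(z)_2 .
\end{align*}
These are the required values. Finally, $[Y,D_1+D_2]=-\Omega-\Sigma\Omega$ by (\ref{R4}). The antisymmetry of $\mu$ gives $[Y,\Omega]=[Y,\Sigma\Omega]$, and this element commutes with $Y$. Hence $\Delta D$ is taken to $D_1+D_2-\Sigma\Omega=\Sigma\Delta'D$.
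\end{proof}

\section{Construction of $F_1$ and $F_2$}\label{sect:F}

\subsection{Triangular cocycles}

Whitehead's lemma says that any $1$-cocycle of $\A$ with values in a finite-dimensional module has the form $x\mapsto x\cdot X$. We need a triangular version.

\begin{lemma}\label{lem:key}
Let $V,W$ be finite-dimensional $\A$-modules.

1) Let $c:\A\to V\otimes W$ be a $1$-cocycle with $c(\HH)=0$, $c(e_i)>0$ and $c(f_i)\ge0$. Then $c(x)=x\cdot X$ for some $X>0$ of weight zero.

2) Let $X>0$ have weight zero. If $V'\subset V$ is a $\B_+$-submodule and all $e_i\cdot X$ lie in $V'\otimes W$, then $X\in V'\otimes W$. If $W'\subset W$ is a $\B_-$-submodule and all $f_i\cdot X$ lie in $V\otimes W'$, then $X\in V\otimes W'$.
\end{lemma}

\begin{proof}
Let $X_m$ be the component of a tensor $X$ whose first leg has height $m$. If $X_m$ is its lowest nonzero component, then
\begin{equation}\label{low}
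(e_i\cdot X)_m=(1\otimes e_i)X_m,\qquad(f_i\cdot X)_{m-1}=(f_i\otimes1)X_m .
\end{equation}

1) Choose $X$ by Whitehead's lemma. It has weight zero, since $c(\HH)=0$. If $m\le0$, both expressions (\ref{low}) vanish. Then $X_m$ is a sum of terms $v\otimes w$, where $v$ is a lowest weight vector and $w$ a highest weight vector of the opposite weight. The modules generated by $v$ and $w$ are dual to each other, so $v\otimes w$ is the lowest component of an invariant tensor. Subtracting these invariants from $X$ raises $m$, and we repeat until $m>0$.

2) Suppose that the image of $X$ in $(V/V')\otimes W$ is nonzero. By (\ref{low}), its lowest component is killed by all $1\otimes e_i$. Its second leg has negative height, which contradicts (H1). The second statement follows in the same way from the second formula (\ref{low}).
\end{proof}

\subsection{The twists}

Choose root vectors with $\langle e_\beta,f_\beta\rangle=1$.

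\begin{prop}\label{prop:F}
There exist elements of weight zero
$$F_1\in1+\hbar(A\otimes_<B^{out}),\qquad F_2\in1+\hbar(A^{out}\otimes_>B),$$
with $F_1-1>0$ and $F_2-1>0$, such that
\begin{equation}\label{main}
F_1\Delta(x)F_1^{-1}=F_2^{-1}\bar\Delta(x)F_2\qquad\text{for all }x\in U .
\end{equation}
Their coefficients of $\hbar$ can be taken to be $\sum_{\beta,\al}e_\beta[\la_\al]\otimes f_\beta[r^\al]$ and $\sum_{\beta,\al}e_\beta[r^\al]\otimes f_\beta[\la_\al]$.
\end{prop}

\begin{proof}
Suppose that $F_1,F_2$ have the stated form, and that the two sides $\Delta_1(x),\Delta_2(x)$ of (\ref{main}) agree modulo $\hbar^l$. For $l=1$ we may take $F_1=F_2=1$. Reducing $\hbar^{-l}(\Delta_2-\Delta_1)$ modulo $\hbar$, we get a map
$$c:U\G\to(U\G\otimes_<U\G)+(U\G\otimes_>U\G).$$
The target is a bimodule over $U\G\otimes U\G$. By (\ref{inter}), we may write $\Delta_n(x)=d(x)+\hbar^lc_n(x)$ for $n=1,2$, with the same $d(x)\in U\otimes U$. Expanding $\Delta_n(x)\Delta_n(y)$ and subtracting, we find
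$$c(xy)=c(x)\Delta_0(y)+\Delta_0(x)c(y).$$
Propositions \ref{prop:Delta} and \ref{prop:bar} give the following, for $n=1,2$.
\begin{enumerate}
\item[(a)] For $x\in U^0$, we have $\Delta_n(x)-\Delta(x)>0$, so $c(\TT)>0$. Since $F_n$ has weight zero, $c(\HH)=0$.
\item[(b)] The first leg of $\Delta_n(e_i[1])$ lies in $A$, and $\Delta_n(e_i[1])-1\otimes e_i[1]>0$. So $c(e_i)>0$, and its first leg lies in $UL\N_+$.
\item[(c)] The second leg of $\Delta_n(f_i[1])$ lies in $B$, and $\Delta_n(f_i[1])-f_i[1]\otimes1\ge0$. So $c(f_i)\ge0$, and its second leg lies in $UL\N_-$.
\item[(d)] Since $\A\subset\G^{out}$, we have $c(\A)\subset(U\G\otimes_<U\G^{out})+(U\G^{out}\otimes_>U\G)$.
\end{enumerate}
Apply Lemma \ref{lem:key} in each block met by $c(\A)$. We get a tensor $X>0$ of weight zero, supported on these blocks, with legs in $UL\N_+$ and $UL\N_-$, such that $c(x)=[X,\Delta_0(x)]$ for $x\in\A$. Let $X_2$ be the part of $X$ whose first leg lies in $U\G^{out}$, and set $X_1=X-X_2$. By (d),
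$$X_1\in UL\N_+\otimes_<U(\N_-\otimes R),\qquad X_2\in U(\N_+\otimes R)\otimes_>UL\N_- .$$

The derivation $c'=c-[X,\Delta_0(\cdot)]$ vanishes on $\A$, so its restriction to $\G$ is $\A$-linear. We have $c'(\TT)>0$, and $\TT$ is stable under $w_0$. By (H2), $c'(\TT)=0$. As $\TT$ generates $\G$ as an $\A$-module, $c'$ vanishes on $\G$. It is a derivation compatible with sums, so it vanishes on $U\G$.

Replacing $F_1$ by $(1+\hbar^lX_1)F_1$ and $F_2$ by $F_2(1+\hbar^lX_2)$ changes $c$ into $c'=0$. So (\ref{main}) now holds modulo $\hbar^{l+1}$, and we pass to the limit.

For $l=1$, we have $c(e_i)=-(e_i\otimes h_i)\delta(z,w)$. The invariance of the Casimir tensor gives $[\sum_\beta e_\beta\otimes f_\beta,\Delta_0(e_i)]=-e_i\otimes h_i$. By Lemma \ref{lem:key}, 2) with $V'=0$, it follows that $X=\sum_\beta(e_\beta\otimes f_\beta)\delta(z,w)$. This is the last statement.
\end{proof}

\section{Quasi-Hopf structures on $U$ and $U^{out}$}\label{sect:QH}

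\subsection{Coproduct and associator}

Let $\Delta_{out}(x)$ be the common value of the two sides of (\ref{main}). By (\ref{inter}), $\Delta_{out}$ is a morphism $U\to U\otimes U$, and
$$\Delta_{out}(U^{out})\subset(U\otimes_<U^{out})\cap(U^{out}\otimes_>U)=U^{out}\otimes U^{out}.$$
The last space is the ordinary $\hbar$-adic tensor product. Set
$$\Phi=F_1^{(23)}\,(\id\otimes\Delta)(F_1)\,\big(F_1^{(12)}(\Delta\otimes\id)(F_1)\big)^{-1}\in A\otimes_<U\otimes_<B .$$
Applying $\ve$ to either leg of $F_1$ gives $1$. So the usual twisting computation, made in the iterated products $\otimes_<$, shows that $(\Delta_{out},\ve,\Phi)$ satisfies the counit and pentagon axioms and
\begin{equation}\label{qassoc}
(\id\otimes\Delta_{out})\Delta_{out}(x)\,\Phi=\Phi\,(\Delta_{out}\otimes\id)\Delta_{out}(x).
\end{equation}

\begin{prop}\label{prop:Phi}
$\Phi$ belongs to $A^{out}\otimes U^{out}\otimes B^{out}$.
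\end{prop}

\begin{proof}
We have $\Delta(a)-1\otimes a>0$ for $a\in A$. So $(\Delta\otimes\id)(F_1)-F_1^{(23)}>0$, and therefore $\Phi-1>0$. Let $\Phi'$ be the part of $\Phi$ lying outside the blocks of $(U\G^{out})^{\otimes3}$. Then $\Phi'>0$. For $x\in U^{out}$, the two sides of (\ref{qassoc}), with $\Phi'$ in place of $\Phi$, differ by an element of $(U^{out})^{\otimes3}$. If $\Phi'\ne0$, it follows that $\A$ maps its leading coefficient into $(U\G^{out})^{\otimes3}$. But $\A$ preserves each block, so this coefficient is invariant. This contradicts (H2).
\end{proof}

\subsection{Antipode}

We normalize the antipode by $\beta=1$, in the notation of \cite{DrQH}. Write $\Delta_{out}(x)=x'\otimes x''$, $\Phi=\Phi_1\otimes\Phi_2\otimes\Phi_3$ and $\Phi^{-1}=\bar\Phi_1\otimes\bar\Phi_2\otimes\bar\Phi_3$, with summations understood.

\begin{prop}\label{prop:S}
There are an anti-automorphism $S=S_{out}$ of $U$, restricting to one of $U^{out}$, and an element $\al\in1+\hbar U^{out}$ such that
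\begin{align*}
x'S(x'')&=\ve(x),&S(x')\al x''&=\ve(x)\al,\\
\Phi_1S(\Phi_2)\al\Phi_3&=1,&S(\bar\Phi_1)\al\bar\Phi_2S(\bar\Phi_3)&=1 .
\end{align*}
\end{prop}

\begin{proof}
Consider the operator $T\mapsto(x\mapsto x'T(x''))$ on regular maps $U\to U$. Modulo $\hbar$ it is convolution with the identity of $U\G$, so it is bijective. Define $S$ as the unique solution of the first equation. Uniqueness for maps $U^{out}\to U$ and existence for maps $U^{out}\to U^{out}$ show that $S$ preserves $U^{out}$. Both $T(x\otimes y)=S(xy)$ and $T(x\otimes y)=S(y)S(x)$ solve $x'y'T(x''\otimes y'')=\ve(xy)$, so they agree for the same reason. On $U$ and on $U^{out}$, $S$ is bijective because it is so modulo $\hbar$.

The third equation has a unique solution $\al\in1+\hbar U^{out}$. Apply the map $a\otimes b\otimes c\mapsto aS(b)\al c$ to (\ref{qassoc}). We find that $T(x)=S(x')\al x''$ satisfies $x'\Phi_1S(\Phi_2)T(x'')\Phi_3=x$. So does $T(x)=\ve(x)\al$, and uniqueness gives the second equation.

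Finally, write the pentagon as $\Phi^{12,3,4}(\Phi^{1,2,3})^{-1}=(\Phi^{1,2,34})^{-1}\Phi^{2,3,4}\Phi^{1,23,4}$, and apply $a\otimes b\otimes c\otimes d\mapsto S(a)\al bS(c)\al d$. By the first two equations, the three factors containing a coproduct drop out. We get $S(\bar\Phi_1)\al\bar\Phi_2S(\bar\Phi_3)\al=\al$, and $\al$ is invertible.
\end{proof}

\subsection{The $R$-matrix}

Set
$$\cR_{out}=F_1^{(21)}\,\cR_\HH\,F_2 .$$
All three factors lie in $U^{out}\otimes_>U$. By (\ref{main}) and the definition of $\bar\Delta$,
\begin{equation}\label{Rint}
\cR_{out}\,\Delta_{out}(x)=\Delta'_{out}(x)\,\cR_{out}.
\end{equation}

\begin{lemma}\label{lem:center}
If $u\in(U\G^{out})^{\otimes a}$ and $[x,u]\in(U\G^{out})^{\otimes a}$ for all $x\in\G$, acting diagonally, then $u$ is a scalar.
\end{lemma}

\begin{proof}
Otherwise, write the symbol of $u$ as a polynomial $P$ in a minimal set of vectors $v_1,\dots,v_m$ of $(\G^{out})^{\oplus a}$. The $\pa P/\pa v_n$ are then linearly independent. Since $\sum_n[x,v_n]\,\pa P/\pa v_n$ lies in $\Sym((\G^{out})^{\oplus a})$, each component $v$ of each $v_n$ satisfies $[\G,v]\subset\G^{out}$. As $\G^{out}$ is isotropic and the form is invariant and nondegenerate, $[v,\G^{out}]=0$. But the center of $(\A\otimes R)\oplus\CC D$ is zero, so $v=0$, a contradiction.
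\end{proof}

\begin{prop}\label{prop:hex}
The element $\cR=\cR_{out}$ satisfies
\begin{align*}
(\Delta_{out}\otimes\id)(\cR)&=\Phi^{(312)}\cR^{(13)}(\Phi^{(132)})^{-1}\cR^{(23)}\Phi&&\text{in }(U\otimes U)\otimes_>U,\\
(\id\otimes\Delta_{out})(\cR)&=(\Phi^{(231)})^{-1}\cR^{(13)}\Phi^{(213)}\cR^{(12)}\Phi^{-1}&&\text{in }U\otimes_>(U\otimes U).
\end{align*}
\end{prop}

\begin{proof}
Let $a=2$ for the first identity and $a=1$ for the second. Let $Z$ be the inverse of the left side times the right side. By Proposition \ref{prop:Phi}, $Z$ lies in $(U^{out})^{\otimes a}\otimes_>U^{\otimes(3-a)}$. Applying $\ve$ to its first $a$ legs gives $1$. By (\ref{qassoc}) and (\ref{Rint}), both sides intertwine the same two iterated coproducts, so $Z$ commutes with an iterated coproduct of $U$.

If $Z\ne1$, the leading coefficient $\sum_ju_j\otimes v_j$ of $Z-1$ therefore commutes with $\G$. Here the $v_j$ are distinct basis vectors of $(U\G)^{\otimes(3-a)}$, and $u_j\in(U\G^{out})^{\otimes a}$. From $\sum[x,u_j]\otimes v_j=-\sum u_j\otimes[x,v_j]$ we see that each $u_j$ satisfies the hypothesis of Lemma \ref{lem:center}. So the $u_j$ are scalars, and applying $\ve$ shows that they vanish. Hence $Z=1$.
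\end{proof}

It remains to compare $\otimes_>$ with the completion used in \cite{E}. For $N\ge1$, let $I_N$ be the left ideal of $U$ generated by the $e_i[\phi],h_i[\phi],f_i[\phi]$, where $\phi$ vanishes to order $N$ at each point of $S$.

\begin{lemma}\label{lem:IN}
For any $N$ and $l$, all but finitely many members of a summable family in $U$ lie in $I_N+\hbar^lU$.
\end{lemma}

\begin{proof}
Let $\G_M\subset\A\otimes\cK$ consist of the elements vanishing to order $M$ at $S$. For $M$ large, they are sums of iterated brackets of the reductions of the generators of $I_N$, depending regularly on the element. By the classical PBW theorem, $U\G$ is the direct sum of $U\G\cdot\G_M$ and a copy of $\Sym(\G/\G_M)$, in which a summable family has finitely many nonzero terms. So, after finitely many members are omitted, our family is congruent modulo $\hbar$ to a summable family in $I_N$. Subtract the latter, divide by $\hbar$, and repeat.
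\end{proof}

Collecting the results of this section, we obtain the main theorem.

\begin{thm}\label{thm:final}
The data $(\Delta_{out},\ve,\Phi,S_{out},\cR_{out})$ make $U$ a quasitriangular quasi-Hopf algebra, and $U^{out}$ is a sub-quasi-Hopf algebra of $U$. The associator lies in $A^{out}\otimes U^{out}\otimes B^{out}$. The $R$-matrix lies in $U^{out}\otimes_>U$, and so defines an element of
$$\varprojlim_l\varprojlim_N\ U^{out}\otimes(U/I_N)\big/(\hbar^l).$$
Modulo $\hbar^2$, we have $\Phi\equiv1$ and $\cR_{out}\equiv1+\hbar\,r_{out,\La}$, so that $(U,U^{out})$ quantizes the Manin pair $(\G,\G^{out})$.
\end{thm}

The congruences follow from the last statement of Proposition \ref{prop:F}, since the $k_i$ are dual to the $h_i$ modulo $\hbar$.

\begin{remark}
Apart from these congruences, this section applies to any pair $(F_1,F_2)$ with the properties listed in the first sentence of Proposition \ref{prop:F}. If $(F'_1,F'_2)$ is a second such pair, the proof of Proposition \ref{prop:Phi} shows that $E=F_1'F_1^{-1}$ lies in $A^{out}\otimes B^{out}$. Then $F_2^{-1}F_2'E$ commutes with $\Delta_{out}(U)$, so it equals $1$ by (H2). The resulting structure is therefore unique up to a twist in $A^{out}\otimes B^{out}$.
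\end{remark}

\end{document}
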